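\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

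\title{On smooth varieties with secant defect larger than eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth projective variety with secant defect at least $9$ is a complete intersection as soon as two general points of it lie on a complete intersection which accounts for the defect. As a consequence, a smooth variety whose secant variety is not the whole space has defect at most $8$, provided its general tangential contact locus is a complete intersection, of any codimension and multidegree. More generally, it suffices that the normal bundle of the contact locus, twisted by $\cO(-2)$, be nef. The bound is sharp.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subsetneq\p^r$ be a smooth, irreducible, non--degenerate complex projective variety of dimension $n$, with secant variety $S(X)$. The number
\[
f(X)=2n+1-\dim(S(X))
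\]
is the \emph{secant defect} of $X$ (the \emph{fibre defect} of \cite{CCR}). By Zak's theorem \cite{Zak}, if $S(X)\neq\p^r$ then $f(X)\leq n/2$. The examples suggest that much more is true: the largest known value is $8$, attained by the Cayley plane in $\p^{26}$. Whether larger values occur is a question going back to Lazarsfeld and Van de Ven \cite{LV}. They do not occur for homogeneous varieties \cite{Kaji}.

Since the work of Scorza, the study of defective varieties has been organized around the \emph{tangential contact locus} $\Gamma$, along which a general tangent space to $S(X)$ touches $X$. It passes through two general points of $X$ and spans a linear space of dimension $2\dim(\Gamma)+1-f(X)$. The best understood case is the one in which $\Gamma$ is a quadric. Then $X$ is a \emph{LQEL manifold}, i.e., two general points of $X$ lie on a quadric of dimension $f(X)$ contained in $X$. For these manifolds Russo \cite{Russo} proved that $2^{\lfloor (f(X)-1)/2\rfloor}$ divides $n-f(X)$ (see also \cite{Fu,IR,Nash}). Landsberg \cite{Landsberg} found a related Clifford module structure, under a hypothesis on the Gauss fibres of the tangential projection. These restrictions do not bound $f(X)$ independently of $n$. Moreover, the classification of Chiantini, Ciliberto and Russo \cite{CCR} shows that already for smooth fourfolds $\Gamma$ need not be a quadric: there it can be the complete intersection of a quadric with another hypersurface.

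Here we obtain the bound $8$ for all complete intersections, with no restriction on the number or the degrees of their equations. In fact we only need a positivity property. Let us say that a projective variety $\Gamma$, with span $\langle\Gamma\rangle$, is \emph{$2$--positive} if $N_{\Gamma/\langle\Gamma\rangle}(-2)$ is nef on every complete curve contained in the smooth locus of $\Gamma$. Complete intersections are $2$--positive. So are the zero loci of regular sections of vector bundles $\mathcal E$ on $\langle\Gamma\rangle$ with $\mathcal E(-2)$ nef.

\begin{theorem}\label{thm:bound}
Let $X\subsetneq\p^r$ be a smooth, non--degenerate variety with $S(X)\neq\p^r$. If the general tangential contact locus of $X$ is $2$--positive, in particular if it is a complete intersection, then $f(X)\leq 8$.
\end{theorem}

This follows from a statement which makes no assumption on $S(X)$. An irreducible algebraic family of irreducible subvarieties $\Gamma\subseteq X$ will be called \emph{connecting} if the products $\Gamma\times\Gamma$ cover a dense subset of $X\times X$ and the general member satisfies
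\begin{equation}\label{eq:span}
\dim\langle\Gamma\rangle\leq 2\dim(\Gamma)+1-f(X).
\end{equation}

\begin{theorem}\label{thm:main}
Let $X\subsetneq\p^r$ be a smooth, non--degenerate variety with $f(X)\geq 9$. If $X$ has a connecting family whose general member $\Gamma$ is $2$--positive, then $\Gamma=X$ and $S(X)=\p^r$.
\end{theorem}

A second consequence is a criterion in the spirit of Hartshorne's conjecture \cite{Hartshorne}. Note that $f(X)\geq 9$ holds whenever the dimension of $X$ exceeds its codimension by at least $8$.

\begin{theorem}\label{thm:ci}
A smooth, non--degenerate variety $X\subsetneq\p^r$ with $f(X)\geq 9$ is a complete intersection if and only if it has a connecting family of complete intersections.
\end{theorem}

The Cayley plane shows that the numerical bounds in all three theorems are optimal. We stress that the question of Lazarsfeld and Van de Ven is not settled here in full: we do not know how to remove the hypothesis on the contact locus from Theorem \ref{thm:bound}.

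The idea of restricting the tangent bundle of $X$ to a quadratic entry locus and computing characteristic classes is due to Fujita and Roberts \cite{FR}, and was recast in $K$--theory by Nash \cite{Nash}. It yields divisibility properties. We work instead with a complete one--parameter family of entry loci, and compare the result with the Barth--Larsen theorem. The main difficulty is that such a family has degenerate members, about which the hypothesis says nothing.

The plan of the paper is the following. In \S\ref{sec:not} we fix notation and recall some known facts. In \S\ref{sec:B} we construct a smooth model for the family of entry loci, and in \S\ref{sec:fact} we study certain matrix factorizations on it. In \S\ref{sec:conn} we show that a connecting family produces such a factorization. Section \ref{sec:normal} contains the key result, a description of a quotient of the normal bundle of $X$ which remains valid on the degenerate entry loci. The theorems are proved in \S\ref{sec:proofs}.

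\section{Notation and preliminaries}\label{sec:not}

\subsection{} We work over $\C$. Throughout, $X\subsetneq\p^r=\p(V)$ is smooth, irreducible and non--degenerate, of dimension $n$, and $f=f(X)$. We write $\hat X\subset V\setminus\{0\}$ for the cone over $X$, and $T_x\subset V$ for its tangent space at $x$, which has dimension $n+1$. The quotients $V/T_x$ are the fibres of the bundle
\[
\cN=N_{X/\p^r}(-1).
\]
By Terracini's Lemma, for general $x,y\in\hat X$ the space $T_x+T_y$ is the tangent space at $x+y$ to the cone over $S(X)$. It has dimension $2n+2-f$, and $\dim(T_x\cap T_y)=f$.

\subsection{}\label{ss:contact} Suppose $S(X)\neq\p^r$, and let $x,y$ be general. The tangential contact locus $\Gamma_{x,y}$ is the union of the components through $[x]$ or $[y]$ of the set of points $[w]\in X$ with $T_w\subseteq T_x+T_y$. By \cite[Proposition 3.9]{CC}, it is equidimensional and smooth at $[x]$ and $[y]$, and its span is a linear space of dimension $2\dim(\Gamma_{x,y})+1-f$ contained in $S(X)$.

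\subsection{}\label{ss:BL} From now on, until \S\ref{ss:ex}, \emph{we assume $f\geq 9$}. A general projection embeds $X$ in $\p^{2n+1-f}$. The Barth--Larsen theorem (see \cite[\S3.2]{Laz}) then says that $X$ has the same cohomology as a projective space in degrees $\leq f-1$, and that $\Pic(X)$ is generated by $\cO_X(1)$. In particular, if $h$ is the hyperplane class, one has
\begin{equation}\label{eq:BL}
H^1(X,\cO_X)=0,\qquad H^{2j}(X,\Q)=\Q\, h^j\quad\text{for } j\leq 4.
\end{equation}

\subsection{} A vector bundle is \emph{numerically flat} if it is nef and has numerically trivial determinant. By \cite[Theorem 1.18]{DPS}, such a bundle on a projective manifold is an iterated extension of unitary flat bundles. Hence Kodaira vanishing holds for its twists by ample or anti--ample line bundles.

\begin{lemma}\label{lem:nef}
Let $\cG$ be a nef vector bundle on a polarized projective manifold. Then:
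\begin{itemize}
\item[(i)] the image of a homomorphism from $\cG$ to a trivial bundle $U\otimes\cO$ has the form $U'\otimes\cO$, with $U'$ a subspace of $U$;
\item[(ii)] a torsion free quotient $\cG'$ of $\cG$ of degree $\leq 0$ is locally free and numerically flat.
\end{itemize}
\end{lemma}

\begin{proof}
A non--zero map from a nef bundle to a numerically trivial line bundle is surjective, as one sees by restricting it to a general curve through any given point. Applying this to the linear forms on $U$ gives (i).

In (ii), let $e$ be the rank of $\cG'$. The line bundle $\det(\cG')$ is pseudoeffective, since it receives a non--zero map from $\wedge^e\cG$. Having degree $\leq 0$, it is numerically trivial. Thus $\wedge^e\cG\to\det(\cG')$ is surjective, and it defines a locally free quotient of $\cG$ of rank $e$. This agrees generically with $\cG'$, hence equals it.
\end{proof}

\section{The family of entry loci}\label{sec:B}

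In this section and in the next three we assume that $X$ has codimension at least $2$ in $S(X)$.

\subsection{} Consider the quadruples $(x,y,z,\sigma)\in\hat X\times\hat X\times V\times\C$ such that $z\notin\hat X\cup\{0\}$ and
\[
x+y=\sigma z,\qquad\text{with } z\in T_x\text{ if }\sigma=0.
\]
They form a variety $\hat B$, carrying the involution
\[
\iota(x,y,z,\sigma)=(-y,-x,z,-\sigma).
\]
The locus $\sigma\neq0$ is an open subset of $\hat X\times\hat X\times\C^*$. Near a point with $\sigma=0$, write $\hat X$ as a graph, parametrized by $u\mapsto\varphi(u)$. Then
\[
x=\varphi(u+\sigma v/2),\qquad y=-\varphi(u-\sigma v/2),
\]
and $(u,v,\sigma)$ are analytic coordinates on $\hat B$, in which $\iota$ only changes the sign of $\sigma$. So $\hat B$ is smooth and irreducible, and $\sigma=0$ is a smooth, irreducible divisor.

The torus $(\C^*)^2$ acts freely on $\hat B$, the element $(t_1,t_2)$ sending $(x,y,z,\sigma)$ to $(t_1x,t_1y,t_2z,t_1\sigma/t_2)$. Let $B$ be the quotient. The map $p:B\to X$ given by $[x]$ is smooth, with irreducible fibres. Let $h$ and $H$ be the pull--backs of the hyperplane class via $[x]$ and $[z]$. The divisor $D=\{\sigma=0\}$ has class $h-H$. The involution $\iota$ acts on $B$, preserves $h$ and $H$, and has fixed locus $D$.

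Since $[z]\notin X$, neither $x$ nor $y$ can tend to $0$ while $(x,\sigma)$ has a non--zero limit. Hence $B$ is closed in a projective bundle over $S(X)\setminus X$, with fibre coordinates $(x,\sigma)$ and with relatively ample class $h$. Let
\[
B\xrightarrow{\ \mu\ }S'\longrightarrow S(X)\setminus X
\]
be the Stein factorization. The divisor $D$ meets all fibres of $\mu$, so $\mu\circ\iota=\mu$. The general fibre $\Sigma$ of $\mu$ is a projective manifold of dimension $f$, transversal to $D$, and $p$ maps it finitely onto a component of an entry locus. On a fibre of $\mu$ we fix the vector $z$, and write $\cO(1)$ for $\cO(h)=\cO(D)$.

\subsection{} A prime divisor of $B$ will be called \emph{vertical} if it does not dominate $S'$.

\begin{lemma}\label{lem:vert}
Every vertical prime divisor $R$ is the scheme theoretic preimage of a prime divisor of $S'$. In particular $\iota(R)=R$, and $\mu$ is smooth in codimension one. Moreover $p(R)$ is dense in $X$.
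\end{lemma}

\begin{proof}
By \S\ref{ss:BL} one has $\Pic(\hat X\times\hat X\times\C^*)=0$. As $\sigma=0$ is an irreducible principal divisor, $\Pic(\hat B)=0$. So $\Pic(B)$ is generated by the characters of the torus, i.e., by $h$ and $H$. Since $R$ misses the general fibre of $\mu$, its class is a multiple of $H$. Because $\mu_*\cO_B=\cO_{S'}$, the section defining $R$ comes from $S'$. This proves the first assertion. Generic smoothness, applied to $\mu$ and to $R\to\mu(R)$, gives smoothness in codimension one. Finally, if $p(R)$ were not dense, $R$ would be the preimage of a divisor of $X$, and would meet every fibre of $\mu$.
\end{proof}

\subsection{}\label{ss:C} We let $S^0\subseteq S'$ be a smooth open subset, with complement of codimension at least $2$, and we set $B^0=\mu^{-1}(S^0)$. We will freely remove from $S^0$ further closed subsets of codimension at least $2$. Thus torsion free sheaves on $S^0$ may be assumed to be locally free. Pull--backs via $\mu$ are omitted from the notation.

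Let $C\subset S^0$ be the preimage of a general curve section of $S(X)$, and set $B_C=\mu^{-1}(C)$. By Bertini's theorem, $C$ is a smooth, irreducible, complete curve, and $B_C$ is a projective manifold of dimension $f+1$ on which $D$ cuts a smooth divisor. By Lemma \ref{lem:vert} all fibres of $B_C\to C$ are reduced. We call them \emph{admissible fibres}. The general fibre of $\mu$ is admissible, and so is the fibre over the general point of any given prime divisor of $S'$.

\subsection{}\label{ss:T} Let $\hat S^0$ be the $\C^*$--bundle induced on $S^0$ by $V\setminus\{0\}\to\p^r$. The differential of $\hat S^0\to V$ identifies the tangent bundle of $\hat S^0$ with the pull--back of a locally free subsheaf
\[
\cT\subseteq V\otimes\cO_{S^0}
\]
of rank $2n+2-f$. Since $S'$ is finite over $S(X)\setminus X$, the map $\cT\to V$ has kernel of dimension at most $1$ at the general point of any prime divisor.

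Let $\Theta$ be the bundle of tangent vectors $(\delta x,\delta y,\delta z,0)$ to $\hat B$ along which $\sigma$ is constant. They satisfy
\begin{equation}\label{eq:delta}
\sigma\,\delta z=\delta x+\delta y,\qquad \delta x\in T_x,\quad\delta y\in T_y.
\end{equation}
For $a\in T_y$ we have the vector $\partial_a=(0,\sigma a,a,0)$ of $\Theta$. This shows that on $B^0$ the bundle $T_y$, and by symmetry $T_x$, is a subsheaf of $\cT$.

The map $\delta z:\Theta\to\cT$ is surjective at the points off $D$ where $\mu$ is smooth, and at the points of $D$ where $\mu_{|D}$ is smooth. Hence it is surjective along the general fibre of $\mu$ and, by Lemma \ref{lem:vert}, at the general point of every prime divisor.

\section{Factorizations}\label{sec:fact}

\subsection{} The following objects are matrix factorizations in the sense of Eisenbud \cite{Eisenbud}, compatible with $\iota$.

\begin{definition}
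A \emph{factorization} on $B^0$ is a non--zero vector bundle $W$ on $S^0$, together with a section $M$ of $\End(W)\otimes\cO(D)$ on $B^0$ such that, as functions on $\hat B$,
\[
M\circ\iota=M,\qquad M^2=\sigma^2.
\]
A factorization on a general fibre $\Sigma$ is defined in the same way, with $W$ a vector space.
\end{definition}

\begin{lemma}\label{lem:E}
In either case $W$ has even rank $2k$, and the images $E_\pm$ of $M\pm\sigma:W(-D)\to W$ are subbundles of rank $k$. They are interchanged by $\iota$, one has $W=E_+\oplus E_-$ off $D$, and there are exact sequences
\begin{equation}\label{eq:per}
0\to E_\pm\to W\to E_\mp(D)\to0.
\end{equation}
\end{lemma}

\begin{proof}
Off $D$, the $E_\pm$ are the eigenspaces of $M$. Near $D$, the invariant matrix $M$ is a function of $s=\sigma^2$ and of coordinates on $D$. Differentiating $M^2=s$ gives
\[
M\,\partial_sM+(\partial_sM)\,M=1.
\]
So at each point of $D$ the kernel of $M$ equals its image, and $M$ has rank $k$, half the rank of $W$. Near $D$ the two maps $M\pm\sigma$ then have rank at least $k$. Off $D$ their ranks are constant and add up to $2k$. The assertions follow.
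\end{proof}

Given a factorization on $B^0$, let $\cZ\subseteq\End(W)$ be the sheaf on $S^0$ of the endomorphisms commuting with $M$. It is saturated, so we may assume it is a subbundle. At a general point $z\in S^0$ its fibre $\cZ_z$ consists of all endomorphisms of $W_z$ commuting with $M$ on $\mu^{-1}(z)$.

\subsection{} The next two lemmas hold on degenerate fibres too. Fix a factorization on $B^0$, and let $\Sigma=\mu^{-1}(z)$ be an admissible fibre. Let $\Lambda\subseteq\End(W_z)$ be the unital algebra generated by the values of $M$ on $\Sigma$. The elements of $\cZ_z$ are $\Lambda$--linear.

\begin{lemma}\label{lem:rank}
Let $U$ be a non--zero subquotient of the $\Lambda$--module $W_z$. At every point of $\Sigma\setminus D$, both eigenspaces of $M$ on $U$ have dimension at least $3$.
\end{lemma}

\begin{proof}
Let $M_U$ be the operator induced on $U$. Let $P\subseteq\Sigma\cap D$ be the closed set where $\ker(M_U)\neq\operatorname{im}(M_U)$. We first prove that $P$ is finite.

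The quotient $B_C/\iota$ is smooth. It contains $D\cap B_C$ as a smooth divisor, with local equation $s=\sigma^2$ and conormal bundle $\cO(-2D)$. If $\tau$ is a local parameter of $C$ at $z$, then $\Sigma/\iota$ is the reduced divisor $\tau=0$, and on it $M_U^2=s$. Let $b\in\Sigma\cap D$. If $ds$ does not vanish on the Zariski tangent space $\ker(d\tau)$ of $\Sigma/\iota$ at $b$, the computation in Lemma \ref{lem:E} shows that $b\notin P$. Hence along $P$ the form $d\tau$ is a non--zero multiple of $ds$. So it trivializes $\cO(-2D)_{|P}=\cO_P(-2)$, and $P$ is finite.

Every component of $\Sigma$ therefore contains a point of $D\setminus P$. As in Lemma \ref{lem:E}, it follows that $\dim(U)=2l$ and that both eigenspaces have dimension $l$ on all of $\Sigma\setminus D$.

Take a complete irreducible fourfold in $(\Sigma\cap D)\setminus P$. On it, $K=\ker(M_U)$ is a bundle of rank $l$ with an exact sequence $0\to K\to U\otimes\cO\to K(1)\to0$. Thus
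\[
\ch(K)=\frac{2l}{1+e^h}=l\Big(1-\frac h2+\frac{h^3}{24}\Big).
\]
So the Chern roots of $K$ can be written as $a_1h,\dots,a_lh$, with complex numbers $a_i$ such that $\sum a_i\neq0$ and $\sum a_i^2=\sum a_i^4=0$. This is impossible if $l\leq2$.
\end{proof}

\begin{lemma}\label{lem:prol}
Let $b\in\Sigma\setminus D$, and write $E_-$ for its fibre at $b$. Let $T\to E_-$, $a\mapsto\bar a$, be a linear surjection, and let $\kappa\subset E_-$ be a subspace of dimension at most $1$.
\begin{itemize}
\item[(i)] If $Z\in\cZ_z$ and $Z(E_-)\subseteq\kappa$, then $Z=0$.
\item[(ii)] If $\Phi:T\to\cZ_z$ is linear and $\Phi(a)\bar a'-\Phi(a')\bar a\in\kappa$ for all $a,a'\in T$, then $\Phi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Lemma \ref{lem:rank} applied to the image of $Z$. By (i), the map $\Phi$ in (ii) factors through $E_-$, so we may assume $T=E_-$.

Suppose $\Phi\neq0$. Let $U$ be a simple quotient of the $\Lambda$--module $\sum_a\Phi(a)W_z$, and let $U_-$ be the $(-\sigma)$--eigenspace of $M$ on $U$ at $b$. Set $L=\Hom_\Lambda(W_z,U)$. Then $\Phi$ induces a non--zero map $\Phi':E_-\to L$, and all differences $\Phi'(a)a'-\Phi'(a')a$ lie in a subspace of $U_-$ of dimension at most $1$.

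By Schur's Lemma the evaluation map $W_z\to U\otimes L^*$ is surjective, hence so is $E_-\to U_-\otimes L^*$. Thus $E_-$ is spanned by vectors whose image is a tensor of rank at most $1$. Choose such a vector $a$ with $\Phi'(a)\neq0$. The map $a'\mapsto\Phi'(a')a$ has rank at most $1$, so $a'\mapsto\Phi'(a)a'$ has rank at most $2$. But $U$ is simple, so the image of the latter map is $U_-$. This contradicts Lemma \ref{lem:rank}.
\end{proof}

\subsection{} The hypothesis of $2$--positivity will be used through the following lemma.

\begin{lemma}\label{lem:maps}
Consider a factorization on a general fibre $\Sigma$, and a nef bundle $\cG$ on $\Sigma$.
\begin{itemize}
\item[(i)] All homomorphisms from $\cG$ to $E_-$ or to $E_-^*(-1)$ vanish.
\item[(ii)] Every homomorphism $\cG\to\End(E_-)$ is induced by a surjection $\cG\to Z_0\otimes\cO$, where $Z_0$ is a vector space of endomorphisms of $W$ commuting with $M$.
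\end{itemize}
\end{lemma}

\begin{proof}
We have $E_-\subset W\otimes\cO$ and, by \eqref{eq:per}, $E_-^*(-1)\cong(W/E_+)^*\subset W^*\otimes\cO$. Neither subbundle contains a non--zero constant vector, since its fibres at $b$ and $\iota(b)$ are complementary for $b\notin D$. So (i) follows from Lemma \ref{lem:nef}, (i).

For (ii), let $\pi:\Sigma\to\Sigma/\iota$ be the quotient map. The natural map
\begin{equation}\label{eq:push}
W\otimes\cO_{\Sigma/\iota}\to\pi_*(W/E_+)
\end{equation}
is an isomorphism. This is clear off $D$. Near $D$ one has $\pi_*\cO=\cO\oplus\sigma\cO$, and the cokernel of $M+\sigma$ is $W\otimes\cO$, with $\sigma$ acting as $-M$.

If $\cF\subseteq W/E_+$ has rank $e$, then $\pi^*c_1(\pi_*\cF)=c_1(\cF)+\iota^*c_1(\cF)-eD$. By \eqref{eq:push} this has degree $\leq0$ with respect to $h$, with equality for $\cF=W/E_+$. Hence $W/E_+\cong E_-(1)$ is slope semistable. Therefore $\End(E_-)$ is semistable of degree $0$ (see \cite[Theorem 3.1.4]{HL}). By Lemma \ref{lem:nef}, (ii), the image $\cG'$ of $\cG$ in $\End(E_-)$ is a numerically flat bundle.

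By Kodaira vanishing, the identity of $\cG'$ on $\Sigma\cap D$ extends uniquely to a homomorphism $\cG'\to\iota^*\cG'$. The same uniqueness, for endomorphisms of $\cG'$, shows that this is a lifting of $\iota$ to an involution of $\cG'$. It is trivial over the fixed locus, so $\cG'=\pi^*\cG''$ with $\cG''$ nef. Pushing forward the map $\cG'\otimes(W/E_+)\to W/E_+$ and using \eqref{eq:push}, we get a map $\cG''\to\End(W)\otimes\cO$ whose image commutes with $M$. By Lemma \ref{lem:nef}, (i), this image is constant.
\end{proof}

\section{Connecting families}\label{sec:conn}

In this section and in the next, $X$ has a connecting family whose general member $\Gamma$ is $2$--positive, of dimension $m=n-k$ with $k\geq1$.

\subsection{}\label{ss:Pi} Let $\Pi\subset V$ be the span of $\hat\Gamma$, and let $x,y\in\hat\Gamma$ be general. Then $(x,y)$ is general in $\hat X\times\hat X$, so the tangent spaces to $\hat\Gamma$ at $x$ and $y$ meet in dimension at most $f$. By \eqref{eq:span} they span $\Pi$, and
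\[
\dim(\Pi)=2m+2-f,\qquad S(\Gamma)=\langle\Gamma\rangle.
\]
This much is true for $k=0$ as well. Since $X$ is not linear, neither is $\Gamma$, so $m\geq f$. Hence $X$ has codimension $n+1-f\geq k+1\geq 2$ in $S(X)$, and \S\ref{sec:B} applies.

Let $\Sigma$ be the fibre of $\mu$ through $(x,y,z,1)$, where $z=x+y$. It is a general fibre. The pairs in $\hat\Gamma\times\hat\Gamma$ with sum $z$ depend on $f$ parameters near $(x,y)$, so $p(\Sigma)\subseteq\Gamma$. The vector space $W=\cT_z/\Pi$ has dimension $2k$.

\begin{proposition}\label{prop:fibre}
In the above setting:
\begin{itemize}
\item[(i)] $W$ carries a factorization on $\Sigma$ for which $E_+$ and $E_-$ are the images of $T_x$ and $T_y$;
\item[(ii)] $\Gamma$ is smooth along $p(\Sigma)$, and on $\Sigma$ one has $\Pi/(\Pi\cap T_x)=p^*N_{\Gamma/\langle\Gamma\rangle}(-1)$;
\item[(iii)] $\Pi$ is determined by $\Sigma$.
\end{itemize}
\end{proposition}

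\begin{proof}
The maps $T_x\to W$ and $T_y\to W$ have rank at most $k$ at the general point of $\Sigma$, hence everywhere. Off $D$ their images span $W$, by \S\ref{ss:T}, so they are complementary. Let $A$ be $\sigma$ times the projection onto the first along the second. By \eqref{eq:delta},
\begin{equation}\label{eq:A}
A(\delta z)=\delta x\quad\text{in }W
\end{equation}
for all vectors of $\Theta$. As $\delta z:\Theta\to W$ is surjective along $\Sigma$, this shows that $A$ is regular on $\Sigma$. From $A^2=\sigma A$ and $A\circ\iota=A-\sigma$ we see that $M=2A-\sigma$ is a factorization. By Lemma \ref{lem:E}, $A$ has rank $k$ everywhere. By \eqref{eq:A}, the image of $T_x$ contains $E_+$ at each point, so it equals $E_+$. This proves (i).

It follows that $\dim(\Pi\cap T_x)=m+1$ at every point of $\Sigma$. Since $\hat\Gamma\subseteq\hat X\cap\Pi$, we get (ii).

Let $\Gamma'$ be another general member giving rise to the same $\Sigma$, with associated $\Pi'$, $W'$, $E'_\pm$. The natural map $\Pi\otimes\cO\to W'/E'_+\cong E'_-(1)$ factors through $\Pi/(\Pi\cap T_x)$. It vanishes by (ii), the $2$--positivity of $\Gamma$, and Lemma \ref{lem:maps}, (i). So the image of $\Pi$ in $W'$ lies in all fibres of $E'_+$, hence is zero. Thus $\Pi=\Pi'$.
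\end{proof}

\subsection{} By Proposition \ref{prop:fibre}, (iii), the spaces $\Pi$ are the general fibres of a subbundle of $V\otimes\cO_{S^0}$, which we still call $\Pi$. We set
\[
W=\cT/(\cT\cap\Pi),
\]
a vector bundle of rank $2k$ on $S^0$. The operator $A$ is now a rational section of $\End(W)\otimes\cO(D)$ on $B^0$. By \eqref{eq:A} and \S\ref{ss:T} it is regular in codimension one, hence everywhere. So $M=2A-\sigma$ is a factorization on $B^0$. The bundles $T_x$ and $T_y$ map to $E_+$ and $E_-$ respectively, and by \eqref{eq:A} these maps are surjective in codimension one. We write $\bar a\in E_-$ for the image of $a\in T_y$.

As sheaves, $E_+\subset W\subseteq V/\Pi$. We set $\cQ=(V/\Pi)/E_+$ and define $\cA$ by the exact sequence
\begin{equation}\label{eq:AQ}
0\to\cA\to p^*\cN=V/T_x\to\cQ\to0 .
\end{equation}
On a general fibre of $\mu$ one has $\cA=\Pi/(\Pi\cap T_x)$, so $\cA(-1)$ is nef there.

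\begin{lemma}\label{lem:Q}
The sheaf $\cQ$ has projective dimension at most $1$. It is locally free along the general fibre of $\mu$ and in codimension one, hence torsion free. At the general point of a vertical prime divisor, the map $E_-\to\cQ$ has kernel of dimension at most $1$.
\end{lemma}

\begin{proof}
Only the assertions concerning a vertical prime divisor $R$ need a proof. At the generic point of $\mu(R)$ the torsion of $V/\cT$ is cyclic, by \S\ref{ss:T}. Since $\Pi$ lies in the saturation of $\cT$, the same holds for $V/(\cT+\Pi)$. So at a general $z\in\mu(R)$ the kernel of $W_z\to V/\Pi_z$ is zero or a line. If such a line lay in $E_+$ at the general point of $R$, it would also lie in $E_-$, because $\iota(R)=R$. This is impossible off $D$. Hence $E_+\to V/\Pi$ is injective at that point, and both assertions follow.
\end{proof}

\section{A quotient of the normal bundle}\label{sec:normal}

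\subsection{} We know nothing about $\cA$ on the special fibres of $\mu$. We now show that, modulo a sheaf coming from $X$, it has the simplest possible form. The descent argument in Claim \ref{cl:desc} is of Grauert--M\"ulich type.

\begin{theorem}\label{thm:normal}
There are a torsion free quotient $\cN'$ of $\cN$, locally free off a closed subset $Y\subset X$ of codimension at least $5$, and a vector bundle $\cZ_0$ on $S^0$, such that on $B^0\setminus p^{-1}(Y)$ there is an exact sequence
\[
0\to\cZ_0\otimes\cO(h-2H)\to p^*\cN'\to\cQ\to0.
\]
\end{theorem}

\begin{proof}
The vectors $\partial_a$, for $a\in T_y$, do not move $x$, so they differentiate the sections of $p^*\cN$. For a local section $c$ of $\cA$, the class of $\partial_ac$ in $\cQ$ is $\cO$--linear in $a$ and in $c$. This defines a map
\[
\psi:\cA\otimes T_y\to\cQ(-H).
\]
If $y$ moves in $\hat\Gamma$ and $x$ stays fixed, then $\Pi$ does not change, and neither does the subspace $\cA$ of $V/T_x$. So on a general fibre $\Sigma$ the map $\psi$ factors through $\cA\otimes E_-$. On $\Sigma$ we have
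\[
0\to W/E_+\cong E_-(1)\to\cQ\to(V/\cT_z)\otimes\cO\to0.
\]
By Lemma \ref{lem:maps}, (i), $\psi$ takes values in $E_-(1)$. By Lemma \ref{lem:maps}, (ii), it is induced by a surjection of $\cA(-1)$ onto a constant subspace of $\cZ_z$. These subspaces are the general fibres of a subbundle $\cZ_0\subseteq\cZ$. In conclusion there is a rational homomorphism
\[
\zeta:\cA\dashrightarrow\cZ_0\otimes\cO(h-2H),
\]
regular and surjective along the general fibre of $\mu$, such that
\begin{equation}\label{eq:zeta}
\sigma\,\partial_ac=\zeta(c)\,\bar a\quad\text{in }\cQ .
\end{equation}
Let $\cK\subseteq\cA$ be its kernel. By Lemma \ref{lem:Q}, it is saturated in $p^*\cN$.

In the two claims below we work on the slice $\sigma=1$ of $\hat B$, which is an open subset of $\hat X\times\hat X$. There $\partial_a$ is just the derivative with respect to $y$. We let $a,a'$ run in a local frame of commuting vector fields on the second factor.

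\begin{claim}\label{cl:desc}
One has $\cK=p^*\cK_X$ for a saturated subsheaf $\cK_X$ of $\cN$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:desc}]
Let $c$ be a section of $\cK$ near a general point. By \eqref{eq:zeta}, $\partial_ac$ is a section of $\cA$. Set $\Phi(a)=\zeta(\partial_ac)$. The equality $\partial_{a'}\partial_ac=\partial_a\partial_{a'}c$, read in $\cQ$, says that $\Phi(a)\bar a'=\Phi(a')\bar a$. Lemma \ref{lem:prol}, (ii), gives $\Phi=0$. So $\cK$ is stable under all $\partial_a$, i.e., for general $x$ the subspace $\cK$ of $V/T_x$ does not depend on $y$. These subspaces define a saturated subsheaf $\cK_X\subseteq\cN$. As $p$ is smooth, $p^*\cK_X$ is saturated, hence equal to $\cK$.
\end{proof}

Set $\cN'=\cN/\cK_X$ and $\cA'=\cA/\cK\subseteq p^*\cN'$. Formula \eqref{eq:zeta} still holds for the sections of $\cA'$.

\begin{claim}\label{cl:iso}
The map $\zeta:\cA'\dashrightarrow\cZ_0\otimes\cO(h-2H)$ is an isomorphism in codimension one.
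\end{claim}

\begin{proof}[Proof of Claim \ref{cl:iso}]
It is an isomorphism along the general fibre of $\mu$. So we may work over the local ring of a vertical prime divisor $R$, with uniformizer $\tau$. All the sheaves involved are free over this ring. By Lemma \ref{lem:Q}, we can apply Lemma \ref{lem:prol} at the general point of $R$, with $T=T_y$ and $\kappa=\ker(E_-\to\cQ)$.

The left hand side of \eqref{eq:zeta} is regular. Hence, if $\zeta(c)$ had a pole, its leading coefficient would map $E_-$ to $\kappa$, against Lemma \ref{lem:prol}, (i). So $\zeta$ is regular, and it is an injective map of free modules of the same rank.

Suppose it is not surjective. Then there are $c\in\cA'\setminus\tau\cA'$, a section $Z$ of $\cZ_0$ and an integer $e\geq1$ with $\zeta(c)=\tau^eZ$. Since $\zeta$ is injective, we may choose them with $e$ maximal. By \eqref{eq:zeta} we can write
\[
\partial_ac=c_a+\tau^ew_a,
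\]
where $c_a\in\cA'$, and $w_a\in p^*\cN'$ has class $Z\bar a$ in $\cQ$. Differentiating again, we find in $\cQ$
\[
\partial_{a'}\partial_ac\equiv\zeta(c_a)\,\bar a'+e\,\tau^{e-1}(\partial_{a'}\tau)\,Z\bar a\pmod{\tau^e}.
\]
This is symmetric in $a$ and $a'$. So, setting
\[
\Phi(a)=\zeta(c_a)-e\,\tau^{e-1}(\partial_a\tau)\,Z,
\]
we have $\Phi(a)\bar a'\equiv\Phi(a')\bar a$ modulo $\tau^e\cQ$. If $\Phi$ vanished along $R$ to order less than $e$, its leading coefficient would contradict Lemma \ref{lem:prol}, (ii). Hence $\Phi$ is divisible by $\tau^e$.

By Lemma \ref{lem:vert}, $R$ dominates the first factor, so $\partial_a\tau$ is a unit for some $a$. For this $a$, the element $c'=\tau c_a-e(\partial_a\tau)c$ does not lie in $\tau\cA'$, whereas $\zeta(c')=\tau\Phi(a)$ is divisible by $\tau^{e+1}$. This contradicts the choice of $e$.
\end{proof}

Let $Y\subset X$ be the locus where $\cN'$ is not locally free. By \eqref{eq:AQ} we have
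\[
0\to\cA'\to p^*\cN'\to\cQ\to0 .
\]
Along a general fibre $\Sigma$ both $\cA'$ and $\cQ$ are locally free. Since $p$ is flat, $Y$ is disjoint from $p(\Sigma)$, which has dimension $f$. By \eqref{eq:BL}, a subvariety of $X$ of codimension $j\leq4$ has as class a positive multiple of $h^j$, so it meets $p(\Sigma)$. Hence $Y$ has codimension at least $5$.

Off $p^{-1}(Y)$ the sheaf $\cA'$ is locally free, because $\cQ$ has projective dimension at most $1$. By Claim \ref{cl:iso}, $\zeta$ is an isomorphism there. This proves the theorem.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{} We now compare Chern characters on the manifold $B_C$ of \S\ref{ss:C}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\Gamma=X$, then $S(X)=\p^r$ by \S\ref{ss:Pi}. So assume, by contradiction, that $k=n-\dim(\Gamma)\geq1$. By Theorem \ref{thm:normal} and the definition of $\cQ$, on $B^0\setminus p^{-1}(Y)$ we have
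\begin{equation}\label{eq:ch}
p^*\ch(\cN')=\ch(\cZ_0)\,e^{h-2H}+\ch(V/\Pi)-\ch(E_+).
\end{equation}
For general $C$, the set $B_C\cap p^{-1}(Y)$ has codimension at least $5$ in $B_C$. Hence \eqref{eq:ch} holds in $H^{2j}(B_C,\Q)$ for $j\leq4$. In these degrees the left hand side is a polynomial $\phi(h)$, by \eqref{eq:BL}.

The sequences \eqref{eq:per} give
\[
(\ch(E_+)+\ch(E_-))(1+e^{h-H})=2\ch(W).
\]
Let $F$ be the class of a fibre of $B_C\to C$. Then $F^2=0$ and $H=dF$ with $d>0$. Write
\[
\ch(W)=2k+wF,\qquad\ch(\cZ_0(-2H))=\alpha_0+\alpha F,\qquad\ch(V/\Pi)=\beta_0+\beta F .
\]
Averaging \eqref{eq:ch} with its transform under $\iota$, we obtain, in degrees $j\leq4$,
\[
\phi(h)=(\alpha_0+\alpha F)\,e^h+\beta_0+\beta F-(2k+wF)\,g(h-dF),
\]
where
\[
g(t)=\frac1{1+e^t}=\frac12-\frac t4+\frac{t^3}{48}+O(t^5).
\]
Since $F^2=0$ and $h^fF>0$, the classes $h^j$ and $h^{j-1}F$ are linearly independent for $1\leq j\leq4$. So the coefficient of $F$ on the right hand side, which is
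\[
\alpha e^h+\beta-w\,g(h)+2kd\,g'(h),
\]
vanishes modulo $h^4$ as a power series. Its terms in $h$, $h^2$, $h^3$ give
\begin{equation}\label{eq:three}
\alpha+\frac w4=0,\qquad\frac\alpha2+\frac{kd}8=0,\qquad\frac\alpha6-\frac w{48}=0.
\end{equation}
The first and the third equation force $\alpha=w=0$. The second then reads $kd=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Suppose $f\geq9$. By Zak's theorem $X$ has codimension at least $2$ in $S(X)$, so \S\ref{sec:B} applies. For general $x,y\in\hat X$, the fibre $\Sigma$ through $(x,y,x+y,1)$ is irreducible and stable under $\iota$. So $p(\Sigma)$ is irreducible and contains $[x]$ and $[y]$, and by \S\ref{ss:T} it lies in $\Gamma_{x,y}$. As $\Gamma_{x,y}$ is smooth at these two points, it is irreducible. By \S\ref{ss:contact}, the tangential contact loci form a connecting family. Theorem \ref{thm:main} gives $S(X)=\p^r$, contrary to the hypothesis.
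\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ci}]
A complete intersection is cut out in its span by a regular sequence of forms of degree at least $2$, so it is $2$--positive. Thus one implication follows from Theorem \ref{thm:main}.

Conversely, let $X$ be a smooth, non--degenerate complete intersection with $f(X)>0$. Then $\cN$ is ample, so no hyperplane is tangent to $X$ along an entry locus. By Terracini's Lemma $S(X)=\p^r$. Hence $X$ itself forms a connecting family.
\end{proof}

\subsection{}\label{ss:ex} We conclude with some comments on the hypotheses.

\begin{example}
The Cayley plane $X_0\subset\p^{26}$ has dimension $16$, its secant variety is a cubic hypersurface, and its contact loci are quadrics of dimension $f(X_0)=8$ (see \cite{Zak}). It is not a complete intersection. So the bounds in Theorems \ref{thm:bound}, \ref{thm:main} and \ref{thm:ci} cannot be improved. Here $k=8$, $\alpha=-2d$ and $w=8d$. The first two equations in \eqref{eq:three} hold. The third, which needs \eqref{eq:BL} for $j=4$, fails.

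Contact loci of higher codimension and of arbitrarily large degree occur as well. For $1\leq j\leq7$, take the cone over $X_0$ with vertex a $\p^{j-1}$, and cut it with $j$ general hypersurfaces of degrees at least $2$. The result is a smooth $16$--fold $X$, finite over $X_0$. The preimage in $X$ of a general contact quadric of $X_0$ is a smooth complete intersection of dimension $8$ in $\p^{9+j}$, whose secant lines fill up this space. Hence $S(X)$ is the cone over $S(X_0)$, one has $f(X)=8-j$, and these complete intersections are the contact loci of $X$.
\end{example}

\begin{remark}
The hypothesis of $2$--positivity has been used only on a general entry locus, through Lemma \ref{lem:maps}. Thus a smooth variety with $S(X)\neq\p^r$ and $f(X)\geq9$, if there is one, has no connecting family of complete intersections at all. Moreover the bundle $N_{\Gamma/\langle\Gamma\rangle}(-2)$ of its general contact locus fails to be nef on the general entry locus.
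\end{remark}

\end{document}
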